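\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{Constant-Factor Approximation Algorithms for\\ Network Design with Vector Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study network design problems in which every edge has a cost and also consumes $\ell$ resources. Each resource has a budget, and $\ell$ may be polynomially large. We show that such budgets can be added to Survivable Network Design without losing Jain's factor of $2$. In polynomial time, we find a network of cost at most $(2+\eps)\opt$ that exceeds each budget by a factor of at most $r^2$ times a polylogarithm, where $r$ is the largest requirement. The factor $r^2$ disappears for $k$-edge-connected spanning subgraphs, and also if edges may be bought twice or an arbitrarily small constant fraction of the connectivity may be lost.

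For common bases of two matroids, we obtain cost $(1+\eps)\opt$ with polylogarithmic violation. In contrast, for Group Steiner Forest the budgets are as hard to approximate as Label Cover.
\end{abstract}

\section{Introduction}

In network design with vector costs, every edge $e$ carries a vector $c_e\in\R^\ell_{\ge0}$. Its coordinates say what the edge costs to different parties, in different scenarios, or in different resources. Makarychev, Ovsiankin, and Tani~\cite{MOT} asked which classical network design problems remain approximable in this model. Following work of Li, Xu, and Zhang~\cite{LXZ} on robust paths, they gave quasi-polynomial-time polylogarithmic approximations for the $\ell_p$ versions of Shortest Path, Group Steiner Tree, and Group ATSP. Carlson, Makarychev, and Mosenzon~\cite{CMM} then proved that a loss of $\tilde\Omega(\log^2 n)$ is unavoidable for $p=\infty$, already for a single path, unless NP has subexponential-time algorithms. For the general Survivable Network Design problem (SNDP), the best published ratio is $\ell$, due to Laddha, Singh, and Vempala~\cite{LSV}; see also~\cite{TV}.

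These results leave open where the loss has to fall. With a single cost function, Jain's algorithm~\cite{Jain} gives a $2$-approximation for SNDP. When degree bounds are added, Lau, Naor, Salavatipour, and Singh~\cite{LNSS} keep the factor $2$ and move the entire loss into the side constraints. We ask whether the same is possible for arbitrary packing constraints.

\begin{problem}[Budgeted SNDP]
We are given an undirected multigraph $G=(V,E)$, costs $w_e\ge0$, vectors $c_e\in\R_{\ge0}^\ell$, and integer requirements $r(u,v)\ge0$. A network $H\subseteq E$ is \emph{feasible} if it has $r(u,v)$ edge-disjoint paths between every $u$ and $v$. Its \emph{load} is $\load(H)=\|\sum_{e\in H}c_e\|_\infty$. Find a feasible network of load at most $1$ whose cost is as small as possible. We assume that one exists and denote the minimum cost by $\opt$.
\end{problem}

\paragraph{Our results for SNDP}
Let $r=\max r(u,v)$ and $N=|V|+|E|+\ell+1/\eps$. Our main theorem is the following.

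\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given an instance of Budgeted SNDP and $\eps,\eta\in(0,1)$, finds with high probability a network $H$ such that
\begin{enumerate}
\item $H$ has at least $(1-\eta)r(u,v)$ edge-disjoint paths between every $u$ and $v$;
\item $w(H)\le(2+\eps)\opt$;
\item $\load(H)\le\Gamma/\eta^2$, where $\Gamma=(\eps^{-1}\log N)^{O(1)}$.
\end{enumerate}
In particular, for $\eta=1/(r+1)$ the network is feasible and has load $O(r^2\Gamma)$. If edges may be bought twice, the algorithm finds a feasible network of cost at most $(2+\eps)\opt$ and load $O(\Gamma)$ for every $r$.
\end{theorem}

Thus Steiner Forest, and SNDP with polylogarithmic requirements, have a $(2+\eps)$-approximation under any polynomial number of budgets, at the price of polylogarithmic violation. The factor $2$ is the best known for SNDP without budgets, and polylogarithmic violation is necessary by~\cite{CMM}.

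In the min-max problem no coordinate is distinguished. There, we give every party the factor $2+\eps$ in expectation, together with a guarantee for every outcome.

\begin{corollary}\label{cor:both}
If some feasible network has load at most $1$, we can compute in randomized polynomial time a distribution over feasible networks $H$ such that $\mathbb{E}\bigl[\sum_{e\in H}c_e(i)\bigr]\le2+\eps$ for every coordinate $i$, and always $\load(H)\le O(r^2\Gamma)$.
\end{corollary}

\paragraph{Our results for matroid intersection}
For problems that reduce to matroid intersection, essentially nothing is lost in the cost, and the connectivity plays no role. Below, $\opt$ again denotes the least cost of a solution of load at most $1$.

\begin{theorem}\label{thm:matroid}
There is a deterministic polynomial-time algorithm that, given two matroids by independence oracles, finds a common base of cost at most $(1+\eps)\opt$ and load $O(\eps^{-1}\log^3N(\log\log N)^2)$.
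\end{theorem}

\begin{corollary}\label{cor:kecss}
For every $k$, the $k$-edge-connected spanning subgraph problem, in undirected and in directed graphs, has a deterministic polynomial-time algorithm with cost at most $(2+\eps)\opt$ and load $O(\eps^{-1}\log^3N(\log\log N)^2)$.
\end{corollary}

\paragraph{Hardness results}
It is not true that budgets can be added to every approximable connectivity problem. In \emph{Group Steiner Forest}, each demand is a pair of vertex sets, and the network must connect some vertex of the first set to some vertex of the second. With scalar costs this problem has a polylogarithmic approximation~\cite{CEGS}. Groups alone are handled in~\cite{MOT} and pairs alone in Theorem~\ref{thm:main}, but the two cannot be combined.

\begin{theorem}\label{thm:hard}
For every $\gamma>0$, the minimum load of a group Steiner forest cannot be approximated within $2^{\log^{1-\gamma}n}$ in polynomial time, even in a disjoint union of stars, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog}n})$.
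\end{theorem}

\begin{remark}
We do not know whether the factor $r^2$ in Theorem~\ref{thm:main} can be removed when all requirements must be met exactly and each edge is available once. In that setting, our only bound independent of $r$, up to a logarithm, loses a polylogarithmic factor in the cost as well (Theorem~\ref{thm:backbone}). The exponent in $\Gamma$ is large and has not been optimized.
\end{remark}

\subsection{Related Works}

\paragraph{Network design with several criteria.}
Bicriteria network design goes back to Ravi, Marathe, Ravi, Rosenkrantz, and Hunt~\cite{RMRRH}. Taziki and Vakilian~\cite{TV} recently gave an $O(\log\ell)$-approximation for min-max connectivity augmentation and an $O(\log k\log\ell)$-approximation for min-max $k$-edge-connected spanning subgraph. Chekuri, Vondr\'ak, and Zenklusen preserve the cost under packing constraints for bases of one matroid~\cite{CVZ10}. Their rounding for two matroids~\cite{CVZ11} returns a common independent set that need not be a base.

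\paragraph{Paths.}
The polylogarithmic bounds of~\cite{LXZ,MOT} take quasi-polynomial time in general graphs. Bamas, Li, and Rohwedder~\cite{BLR} add packing constraints to a large class of dynamic programs, with violation $n^\eps\operatorname{polylog}n$ in time $n^{O(1/\eps)}$. For the related Submodular Orienteering problem, Rohwedder and Zenklusen~\cite{RZ} gave a multiway version of Recursive Greedy~\cite{CP}. Rohwedder~\cite{Roh} obtained a subpolynomial ratio in polynomial time by recursing on objective value and letting many vertices share one recursive call. Our path subroutine uses these ideas.

\subsection{Technical Overview}
The cut LP for SNDP with budgets has integrality gap $\ell$. To see this, take $\ell$ long disjoint $s$-$t$ paths, each loading its own coordinate, and send $1/\ell$ units along each. So we do not round this LP directly. Instead, we look for a subgraph of polylogarithmic load that \emph{contains a fractional solution} of cost $(1+\eps)\opt$. Jain's algorithm, run inside this subgraph, can then ignore the budgets.

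The example shows that one should sample whole paths rather than edges. By splitting off Steiner vertices, as in~\cite{GB}, the optimum becomes a fractional combination of terminal-to-terminal paths, each of load at most $1$. We find a comparable combination and sample its paths independently.

Sampling preserves cuts only in well-connected graphs~\cite{Karger}. To supply this connectivity, we add a tiny multiple of a \emph{backbone}, which is a feasible network of polylogarithmic cost and load. The backbone may be disconnected, and the optimum may save a lot by serving its components together. We therefore merge components until this saving is an $\eps$ fraction of the cost. This step is modeled on the prize-collecting clustering of Bateni, Hajiaghayi, and Marx~\cite{BHM}. Unlike them, we cannot afford all cheap merges, since together they may have a large load. So we measure distances by prices that track the load, and grow balls inside the unknown optimum.

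Every step needs a subroutine that finds a path of almost optimal price and polylogarithmic load. We search for this path recursively by cost, penalizing the coordinates that its prefix has already used. Trying every prefix would take quasi-polynomial time. Instead, one prefix serves a whole region, which is then deleted, as in sparse covers~\cite{AP}. The regions are grown with doubly exponential size thresholds, in the spirit of Seymour~\cite{Sey}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:path} gives the path subroutine. Section~\ref{sec:backbone} builds the backbone, and Section~\ref{sec:cluster} makes it connected. Section~\ref{sec:round} proves Theorem~\ref{thm:main}, Section~\ref{sec:matroid} treats matroids, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries and Notation}\label{sec:prelim}
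Logarithms are base $2$, and $n=|V|$. For an edge set $F$, let $c(F)=\sum_{e\in F}c_e$. We use the same notation for walks, for fractional solutions, and for scalar weights. A set is \emph{good} if its load is at most $1$. A \emph{terminal} is a vertex with a positive requirement. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let
\[f(S)=\max\{r(u,v):u\in S,\ v\notin S\},\]
where $\max\varnothing=0$. By Menger's theorem, $H$ is feasible if and only if $|H\cap\partial S|\ge f(S)$ for all $S$.

\paragraph{Normalization.}
We guess $W$ with $\opt\le W\le(1+\eps)\opt$, divide $w$ by $W$, and append it as one more coordinate of $c$. (If $\opt=0$, we delete the edges of positive cost instead.) Outputs can be checked, so wrong guesses do no harm. From now on, $w$ is a coordinate of $c$, and $J$ denotes a fixed good feasible solution, unknown to the algorithm. We assume $\eps\le1/10$ and prove bounds with $O(\eps)$ in place of $\eps$.

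\begin{fact}[Jain~\cite{Jain}]\label{fact:jain}
Given $x\in[0,1]^E$ with $x(\partial S)\ge f(S)$ for all $S$, one can find in polynomial time a feasible network in the support of $x$ of cost at most $2w(x)$.
\end{fact}

\begin{fact}[Mader~\cite{Mader}]\label{fact:mader}
In a multigraph with even degrees, any vertex $v$ can be removed by pairing up its edges and replacing each pair $uv,vu'$ with $uu'$, without changing the edge connectivity between any two other vertices.
\end{fact}

\begin{fact}[Chernoff]\label{fact:chernoff}
Let $Z$ be a sum of independent random variables in $[0,b]$ with mean $\mu\le\bar\mu$. Then $\Pr[Z<\mu-t]\le e^{-t^2/(2b\mu)}$ for $t\ge0$, and $\Pr[Z>\bar\mu+t]\le e^{-t^2/(3b\bar\mu)}$ for $0\le t\le\bar\mu$.
\end{fact}

\begin{fact}[Multiplicative weights, see~\cite{AHK}]\label{fact:mwu}
Let $z\le3$. Suppose that for every probability vector $\omega\in\R^q$ an oracle returns $y\in[0,\Lambda]^q$ with $\langle\omega,y\rangle\le z$. Then $\mathrm{poly}(\Lambda,1/\delta,\log q)$ calls produce vectors whose average is at most $z+\delta$ in every coordinate.
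\end{fact}

Our algorithms buy edge sets $Z_1,Z_2,\dots$ one at a time, each of load at most some $\Lambda$. The \emph{current prices} before step $t$ are
\[\pi_t(e)=\frac{\langle\omega_t,c_e\rangle}{\|\omega_t\|_1},\qquad\text{where}\quad\omega_t(i)=\prod_{t'<t}\Bigl(1+\frac{c(Z_{t'})(i)}{\Lambda}\Bigr).\]

\begin{lemma}\label{lem:prices}
We have $\pi_t(J)\le1$ for all $t$, and $\|\sum_tc(Z_t)\|_\infty\le\Lambda\log\ell+2\sum_t\pi_t(Z_t)$.
\end{lemma}
\begin{proof}
The first claim holds because $J$ is good. Step $t$ multiplies $\|\omega\|_1$ by $1+\pi_t(Z_t)/\Lambda$. Since $1+x\ge2^x$ on $[0,1]$, a coordinate with total $z$ satisfies $2^{z/\Lambda}\le\ell\exp(\sum_t\pi_t(Z_t)/\Lambda)$. Take logarithms.
\end{proof}

\section{Algorithm for Budgeted Shortest Path}\label{sec:path}

\begin{theorem}\label{thm:path}
Consider a directed graph with prices $\pi_a\ge0$ and vectors $c_a\in\R^\ell_{\ge0}$ on its arcs, vertices $s,t$, and $\delta\in(0,1]$. If a good $s$-$t$ path exists, we can find in deterministic time polynomial in the input size and $1/\delta$ an $s$-$t$ path $Q$ with
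\[\pi(Q)\le(1+\delta)\min_{P\text{ good}}\pi(P)\qquad\text{and}\qquad\load(Q)\le\alpha/\delta.\]
Here $\alpha=O(\log n'(\log\log n')^2\log(\ell+1))$ and $n'=n+1/\delta$.
\end{theorem}

The algorithm discards paths that exceed the load bound, so this bound holds even if no good path exists. All later calls have $n'\le\mathrm{poly}(N)$. We use one value $\alpha=O(\log^2N(\log\log N)^2)$ for all of them.

\subsection{Setup}
Delete the arcs of load above $1$. Add isolated vertices so that $n\ge1/\delta$ and $n$ exceeds a large constant. Let $P^*$ be a cheapest good path, and suppose for now that we know $D>0$ with $\pi(P^*)\le D$. Put
\[\xi=\frac\delta{10},\quad\kappa=\lceil\log\log n\rceil+4,\quad K=10\kappa,\quad h=\Bigl\lceil\log_K\frac{4n}\xi\Bigr\rceil,\quad\lambda=\frac{\xi}{3hK^2},\quad L=7K+2,\]
and for $0\le j\le h$,
\[R_j=2DK^{j-h},\quad g_j=\lambda R_j,\quad\sigma_j=7Kg_j,\quad\Delta_j=3Kg_j,\quad E_j=21Kg_j,\quad\beta_j=1+j\xi/h.\]
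Here $R_j$ is the cost scale of level $j$ of the recursion. Note that $K\ge40$, $K^h\le n^3$, $\beta_j\le2$, and $\sigma_j+g_j<R_j$. For $j\ge1$, direct substitution gives
\begin{equation}\label{eq:par}
\begin{gathered}
\sigma_{j-1}=7g_j,\qquad\kappa E_{j-1}+7g_j\le\Delta_j=(\beta_j-\beta_{j-1})R_{j-1}\le R_{j-1},\\
\beta_j(\sigma_j+g_j)+2\Delta_j\le E_j.
\end{gathered}
\end{equation}

A \emph{context} is a vector $\omega\in\R^\ell_{\ge0}$. For a walk $Q$, define
\[\omega^Q(i)=\omega(i)\prod_{a\in Q}(1+\lambda c_a(i)),\qquad\Phi_\omega(Q)=\pi(Q)+\|\omega^Q\|_1-\|\omega\|_1.\]
Then $\Phi_\omega(QQ')=\Phi_\omega(Q)+\Phi_{\omega^Q}(Q')$. We shortcut every stored walk to a path, which can only decrease $\Phi_\omega$.

For the analysis, give each arc $a$ of $P^*$ the length
\[\len_\omega(a)=\Phi_\omega(a)+2R_0=\pi_a+\lambda\langle\omega,c_a\rangle+2R_0,\]
and extend it additively. Every subpath $P$ of $P^*$ is good. Hence, for every walk $Q$,
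\begin{equation}\label{eq:context}
\len_{\omega^Q}(P)-\len_\omega(P)=\lambda\langle\omega^Q-\omega,c(P)\rangle\le\lambda\Phi_\omega(Q).
\end{equation}

A \emph{state} $x$ has a vertex $v(x)$ and a time $\tau(x)$; different states may have the same vertex and time. A set of states is \emph{labeled} if each state $x$ in it carries a walk $Q_x$ from a common root to $v(x)$. With respect to a level $j$ and a context $\omega$, we use two definitions.
\begin{itemize}
\item A labeled set has \emph{delay} $d$ if $\Phi_\omega(Q_x)\le\beta_j\tau(x)+d$ for all its states.
\item A \emph{track} is a sequence of states $x_0,\dots,x_q$ whose vertices form a subpath of $P^*$, such that for all $a\le b$ the part from $v(x_a)$ to $v(x_b)$ has length at most $\tau(x_b)-\tau(x_a)+\sigma_j$.
\end{itemize}

\subsection{Algorithm}
Algorithm~\ref{alg} extends a labeled set $X$ inside a set of states $U$. It may give up once it has labeled more than $m$ states. When it labels a state twice, it keeps the walk with smaller $\Phi_\omega$. It uses the deadline function
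\[T(\tau)=\beta_{j-1}\tau+\bigl(\lfloor\tau/R_{j-1}\rfloor+1\bigr)\Delta_j+d.\]

\begin{algorithm}[ht]
\caption{$\textsc{Explore}(j,\omega,U,X,d,m)$}\label{alg}
\begin{algorithmic}[1]
\State If $j=0$, return $X$.
\State A \emph{lift} of $x\in U$ is a pair $(x,\tau)$ with $\tau\in g_j\mathbb Z$ and $\tau(x)\le\tau\le\tau(x)+\sigma_j+g_j$. It is a state with vertex $v(x)$ and time $\tau$.
\State Let $\hat Y$ be the set of lifts of states of $X$, labeled with the same walks. Let $\hat m=Lm$.
\State From now on, as soon as $|\hat Y|>\hat m$, go to line~\ref{l:ret}.
\For{$k=0,\dots,2K-1$}
\State Let $W$ be the set of lifts with time in the \emph{window} $[kR_{j-1},(k+1)R_{j-1})$.
\State For all $y\in\hat Y$ in earlier windows, $y'\in W$, and arcs $a$ from $v(y)$ to $v(y')$: if $\Phi_\omega(Q_ya)\le T(\tau(y'))$, add $y'$ to $\hat Y$ with the walk $Q_ya$.\label{l:relax}
\State Call the states now in $\hat Y\cap W$ \emph{sources}.
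\While{$W$ contains a source}
\State Choose such a source $o$ as the \emph{pivot}, and let $Q=Q_o$.
\State Let $U_o=\{y\in W:\tau(y)\ge\tau(o)\}$, with all times decreased by $\tau(o)$.
\State Let $X_0=\{o\}$, labeled with the empty walk at $v(o)$.
\For{$i=1,2,\dots$}
\State $m_i=\lceil2\sqrt{\hat m|X_{i-1}|}\,\rceil$
\State $X_i=\textsc{Explore}(j-1,\omega^Q,U_o,X_{i-1},(i-1)E_{j-1},m_i)$
\State Add each state of $X_i$ to $\hat Y$, prepending $Q$ to its walk.
\State If $|X_i|\le m_i$, remove the \emph{kernel} $X_{i-1}$ from $W$ and leave this loop.
\EndFor
\EndWhile
\EndFor
\State Return the states of $U$ that have a lift in $\hat Y$, each with the walk of such a lift.\label{l:ret}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:explore}
Suppose that the times in $U$ lie in $[0,R_j]$, the labeled set $X\subseteq U$ has delay $d\in[0,R_j]$, and $m$ is an integer with $1\le m\le n^3(2L)^{h-j}$. Then \textsc{Explore} returns a labeled set $Y$ with $X\subseteq Y\subseteq U$ such that
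\begin{enumerate}
\item $Y$ has delay $d+E_j$;
\item if $|Y|\le m$, every track in $U$ that starts in $X$ ends in $Y$;
\item the total number of calls is at most $(19L^2)^jm^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, a track has no arcs, because each arc has length at least $2R_0>R_0+\sigma_0$. So let $j\ge1$. Each state has between $1$ and $L$ lifts, and their times are below $2R_j$.

\emph{Each pivot makes at most $\kappa$ calls.} Call $i$ is made only if $|X_{i-1}|\le|\hat Y|\le\hat m$. Put $q_i=4\hat m/|X_i|$. As $2L\le K^2$, we have $q_0\le4n^9\le2^{2^\kappa}$. If $|X_i|>m_i$, then
\begin{equation}\label{eq:grow}
q_i<\sqrt{q_{i-1}}\qquad\text{and}\qquad|X_i|>2|X_{i-1}|.
\end{equation}
Call $i$ needs $q_{i-1}\ge4$, so $i\le\kappa$. Since $m_i\le2Lm$ and $\kappa E_{j-1}\le R_{j-1}$, every recursive call satisfies the hypotheses of the lemma.

\emph{Item 1.} By \eqref{eq:par}, $\beta_j\tau+d\le T(\tau)\le\beta_j\tau+\Delta_j+d$. Hence every source $o$ satisfies $\Phi_\omega(Q_o)\le T(\tau(o))$. If call $i$ of pivot $o$ labels a state of time $\tau$, the resulting walk has value at most
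\[T(\tau(o))+\beta_{j-1}(\tau-\tau(o))+iE_{j-1}=T(\tau)+iE_{j-1}.\]
So every $y\in\hat Y$ satisfies
\begin{equation}\label{eq:label}
\Phi_\omega(Q_y)\le T(\tau(y))+\kappa E_{j-1}\le\beta_j\tau(y)+2\Delta_j+d\le6R_j.
\end{equation}
Lifting increases time by at most $\sigma_j+g_j$, so item 1 follows from \eqref{eq:par}.

\emph{Item 2.} If $|Y|\le m$, the procedure did not stop early. Let $x_0,\dots,x_q$ be a track with $x_0\in X$, and write $\len(a,b)$ for the length in context $\omega$ between positions $a$ and $b$. Set
\[\tau_b^*=\max_{a\le b}\bigl(\tau(x_a)+\len(a,b)\bigr).\]
Then $\tau(x_b)\le\tau_b^*\le\tau(x_b)+\sigma_j$ and $\tau_b^*\ge\tau_a^*+\len(a,b)$. Round $\tau_b^*$ up to a multiple $\tau_b$ of $g_j$. The pairs $y_b=(x_b,\tau_b)$ are lifts with nondecreasing times, and $\len(a,b)\le\tau_b-\tau_a+g_j$. By \eqref{eq:context} and \eqref{eq:label}, for every walk $Q$ stored in $\hat Y$,
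\begin{equation}\label{eq:lifted}
\text{the length from position $a$ to position $b$ in context $\omega^Q$ is at most }\tau_b-\tau_a+7g_j.
\end{equation}

Split $y_0,\dots,y_q$ into maximal runs that lie in one window. We show that the first state of each run is a source and its last state gets labeled. Clearly $y_0$ is a source.

Let $y_a,\dots,y_b$ be a run with $y_a$ a source. Every source is eventually removed, so there is a first pivot $o$ whose kernel contains a state $y_e$ of the run. When $o$ makes its last call, the entire run is still in $W$. Thus $y_e,\dots,y_b$ lie in $U_o$. By \eqref{eq:lifted} and $\sigma_{j-1}=7g_j$, they form a track of level $j-1$. This call starts from the kernel and returns at most $m_i$ states, so it labels $y_b$.

If $b<q$, extend $Q_{y_b}$ by the next arc of $P^*$. By \eqref{eq:label}, \eqref{eq:lifted}, and \eqref{eq:par}, the value of this walk is at most
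\[T(\tau_b)+\kappa E_{j-1}+(\tau_{b+1}-\tau_b)+7g_j\le T(\tau_b)+(\tau_{b+1}-\tau_b)+\Delta_j\le T(\tau_{b+1}).\]
The last step uses that $y_{b+1}$ lies in a later window. So line~\ref{l:relax} makes $y_{b+1}$ a source. It follows that $y_q$ gets labeled, and $x_q\in Y$.

\emph{Item 3.} For each pivot $o$, let $Z_o$ be the labeled set passed to its last call. These sets are disjoint, since kernels are removed. All of them lie in $\hat Y$ just before the last recursive call, so $\sum_o|Z_o|\le\hat m$. By \eqref{eq:grow}, the calls of $o$ satisfy $\sum_im_i^2\le9\hat m\sum_i|X_{i-1}|\le18\hat m|Z_o|$. The number of calls is therefore at most
\[1+(19L^2)^{j-1}\cdot18L^2m^2\le(19L^2)^jm^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $\omega(i)=\xi D/(\lambda\ell)$ for all $i$, and let $U=V\times(g_h\mathbb Z\cap[0,R_h])$. Call \textsc{Explore} at level $h$ with $X=\{(s,0)\}$, $d=0$, and $m=|U|\le n^3$. Since $19L^2\le K^4$, there are at most $n^{18}$ calls. Each has at most $n^9$ states, so the running time is polynomial.

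We have $\len_\omega(P^*)\le D+\xi D+2nR_0\le(1+2\xi)D$. Rounding the prefix lengths of $P^*$ up to multiples of $g_h$ gives a track from $(s,0)$ with times at most $(1+3\xi)D$. As $|Y|\le|U|=m$, we obtain an $s$-$t$ path $Q$ with
\[\Phi_\omega(Q)\le(1+\xi)(1+3\xi)D+E_h\le(1+6\xi)D.\]
Thus $\pi(Q)\le(1+6\xi)D$. Moreover, $\omega(i)(2^{\lambda c(Q)(i)}-1)\le2D$ for each $i$, which gives $\load(Q)\le\log(\ell+1)/\lambda\le\alpha/\delta$.

Finally, try the values $D=(1+\xi)^i\pi_{\min}/2$, $i\ge0$, until $D$ exceeds the total price, where $\pi_{\min}$ is the least positive price. (If all prices vanish, take $D=1$.) Return the cheapest path found. If $\pi(P^*)=0$, the first value gives a path of price $0$. Otherwise, some value gives price at most $(1+6\xi)(1+\xi)\pi(P^*)\le(1+\delta)\pi(P^*)$.
\end{proof}

\section{Constructing a Backbone}\label{sec:backbone}

\begin{theorem}\label{thm:backbone}
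In deterministic polynomial time, we can find a feasible network $B$ of load at most $A=\alpha\log\ell+16(1+\ln r)(1+\ln n)$.
\end{theorem}

We follow the augmentation order of Goemans, Goldberg, Plotkin, Shmoys, Tardos, and Williamson~\cite{GGPSTW}, and use halo families as in Nutov~\cite{Nutov}. Let $F$ be the set of edges bought so far. Suppose that
\[\rho=\max_S\bigl(f(S)-|F\cap\partial S|\bigr)\ge1,\]
and let $\cF$ be the family of maximizers. An edge \emph{covers} $S$ if it lies in $\partial S$. Each member of $\cF$ is covered by at least $\rho$ edges of $J\setminus F$. The family is \emph{uncrossable}~\cite{GGPSTW}: if $X,Y\in\cF$, then $X\cap Y,X\cup Y\in\cF$ or $X\setminus Y,Y\setminus X\in\cF$.

The minimal members of $\cF$ are called \emph{cores}; let $\nu$ be their number. By uncrossability, each member either contains a given core or is disjoint from it. The \emph{halo} $\cH(C)$ of a core $C$ consists of the members that contain no other core. It has two properties.
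\begin{enumerate}
\item[(i)] $\cH(C)$ is closed under intersection and union. Indeed, for $X,Y\in\cH(C)$, the set $X\setminus Y$ contains no core, so it is not a member.
\item[(ii)] If $X\in\cH(C)$ and $Y\in\cH(C')$ with $C\ne C'$, then $Y\setminus X\in\cH(C')$. Indeed, $X\cap Y$ contains no core.
\end{enumerate}

Define a directed graph $G_C$ on $V\cup\{s,t\}$. It has both orientations of every edge of $E\setminus F$, with that edge's price and vector. It also has the following \emph{free} arcs:
\begin{itemize}
\item $s\to v$ for $v\in C$;
\item $u\to v$ if every member of $\cH(C)$ containing $u$ contains $v$;
\item $u\to t$ if no member of $\cH(C)$ contains $u$.
\end{itemize}
No free arc leaves $X\cup\{s\}$ for $X\in\cH(C)$. So the edges of a path from $s$ to $v$ cover every $X\in\cH(C)$ with $v\notin X$. In particular, an $s$-$t$ path covers the whole halo.

One minimum cut computation per demand decides whether some member of $\cF$ contains one given set and avoids another. Such queries determine the cores and the graphs $G_C$ in polynomial time.

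\begin{lemma}\label{lem:moats}
If $\pi(J)\le1$, then some $G_C$ has a good $s$-$t$ path of price at most $4/(\rho\nu)$.
\end{lemma}
\begin{proof}
Keep only the free arcs and the arcs coming from $J\setminus F$. Then every path is good. Let $\dist_C$ be the distance from $s$ in $G_C$, and let $d_C=\dist_C(t)$.

For $0\le x<d_C$, consider the ball $S_C(x)=\{v\in V:\dist_C(v)\le x\}$. With each of its vertices, it contains the smallest member of $\cH(C)$ containing that vertex. By (i), the ball belongs to $\cH(C)$. In particular it is covered by $J\setminus F$, so $d_C$ is finite. An edge $e\in J\setminus F$ covers $S_C(x)$ for a set of radii of measure at most $\pi(e)$. Hence every subset of $J\setminus F$ that covers $\cH(C)$ has price at least $d_C$.

We claim that no vertex $v$ has both $\dist_C(v)<d_C/2$ and $\dist_{C'}(v)<d_{C'}/2$ for $C\ne C'$. Suppose that one does, with $d_C\ge d_{C'}$. Let $P$ and $P'$ be the edge sets of the two shortest paths to $v$. Since $\pi(P\cup P')<d_C$, some $X\in\cH(C)$ is not covered by $P\cup P'$; necessarily $v\in X$. Since $\pi(P')<d_{C'}$, some $Y\in\cH(C')$ is not covered by $P'$. By (ii), $Y\setminus X$ is a member of $\cH(C')$ that misses $v$, so $P'$ covers it. But $\partial(Y\setminus X)\subseteq\partial X\cup\partial Y$, a contradiction.

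Now integrate the number of edges of $J\setminus F$ covering $S_C(x)$ over $0\le x<d_C/2$, and sum over the cores. The result is at least $\rho\sum_Cd_C/2$. By the claim, each edge contributes for at most one core per endpoint, so the result is at most $2\pi(J)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backbone}]
Start with $F=\varnothing$, and use the current prices with $\Lambda=\alpha$. While $\rho\ge1$, apply Theorem~\ref{thm:path} with $\delta=1$ to every $G_C$, and buy the edges of the cheapest path found. Their price is at most $8/(\rho\nu)$.

If $\rho$ does not decrease, the new family consists of the members left uncovered. The new cores are disjoint and each contains an old one. A new core containing $C$ must contain a second old core, because $\cH(C)$ has been covered. So $\nu$ decreases, and no pair $(\rho,\nu)$ occurs twice. The prices sum to at most $8(1+\ln r)(1+\ln n)$, and Lemma~\ref{lem:prices} finishes the proof.
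\end{proof}

\section{Reduction to a Connected Backbone}\label{sec:cluster}
Let $q=1+\lceil\log(n(A+1))\rceil$ and $A'=A+\alpha\log\ell+16q^2(A+1)/\eps$.

\begin{lemma}\label{lem:cluster}
In polynomial time, we can partition the terminals into clusters so that every demand lies within a cluster, and the following hold.
\begin{enumerate}
\item For each cluster $K$, we find a connected subgraph $B_K$ that contains $K$ and satisfies its demands. Moreover, $\|\sum_Kc(B_K)\|_\infty\le A'$.
\item There exist networks $J_K$ satisfying the demands of $K$, with $\sum_Kw(J_K)\le1+\eps$ and $\|\sum_Kc(J_K)\|_\infty\le A+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the components of $B$ that contain a terminal \emph{atoms}. The weight of an atom is its cost plus $1/n$. Since $w$ is a coordinate of $c$, the total weight is at most $A+1$. Initially, the terminals of each atom form a cluster. The weight $\phi(K)$ of a cluster is the total weight of its atoms.

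Let $\theta=4q/\eps$, and restart the current prices with $\Lambda=\alpha$. Apply Theorem~\ref{thm:path} with $\delta=1$ to all pairs of terminals in different clusters. If it returns a path between clusters $K$ and $K'$ of price at most $2\theta\min(\phi(K),\phi(K'))$, buy this path and merge the clusters. Repeat until no such path is returned. Let $B_K$ consist of the atoms of $K$ and the paths that merged them.

Whenever an atom lies in the lighter of two merged clusters, the weight of its cluster at least doubles. This happens at most $q$ times. So the prices paid sum to at most $2\theta q(A+1)$, and item 1 follows from Lemma~\ref{lem:prices}.

For item 2, regard each edge of $J$ as a segment whose length is its final price. The total length is at most $1$. Paths in $J$ are good, so by the stopping rule, distances in $J$ satisfy
\begin{equation}\label{eq:far}
\dist(K,K')>\theta\min(\phi(K),\phi(K'))\qquad\text{for all }K\ne K'.
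\end{equation}
Let $\rho_K=\theta\phi(K)/4$. Call $K$ \emph{confined} if every vertex connected to $K$ in $J$ is within distance $\rho_K$ of $K$.

For a confined cluster $K$, let $J_K$ be the union of the components of $J$ that meet $K$. Two confined clusters cannot meet the same component. Otherwise, their distance would be at most the smaller of their radii, contradicting \eqref{eq:far}. So these sets $J_K$ are disjoint subsets of $J$.

For any other cluster $K$, let $J_K$ be the union of its atoms. The open ball of radius $\rho_K$ around such a cluster has total length at least $\rho_K$. If two clusters have weights within a factor of $2$, their balls are disjoint by \eqref{eq:far}. The weights fall into at most $q$ such ranges. So the radii of the unconfined clusters sum to at most $q$, and their weights sum to at most $4q/\theta=\eps$. This gives $\sum_Kw(J_K)\le1+\eps$. Finally, $\sum_Kc(J_K)\le c(J)+c(B)$.
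\end{proof}

Take a separate copy of $G$ for each cluster $K$, and place the demands of $K$ in that copy. Choose one vertex of $B_K$ in each copy, and identify all the chosen vertices. Call the resulting graph $G'$ and its set of terminals $T$. From now on, $f$ refers to $G'$.

The copies of the $B_K$ form a \emph{connected} feasible network $B'$ of load at most $A'$. The copies of the $J_K$ form a feasible network $J'$ of cost at most $1+\eps$ and load at most $A+1$. A simple path between two vertices of one copy stays in that copy. So any network in $G'$ projects to a network in $G$ that gives every demand at least the same connectivity, with no larger cost or load. It suffices to solve the problem in $G'$.

\section{Rounding Algorithm for Budgeted SNDP}\label{sec:round}
We may assume $\eta\ge1/(r+1)$. Put
\[\delta=\frac{\eps\eta}{11A'},\qquad\Lambda=\frac{\alpha(A+1)}\delta.\]
Since $A'\ge1/\eps$, we have $\delta\le\eps^2$. A \emph{path solution} $y$ assigns nonnegative weights to paths of $G'$ with both ends in $T$. For $S\subseteq T$, let $y[S]$ be the weight of the paths with exactly one end in $S$. Let $x^y_e=\sum_{P\ni e}y_P$. Then
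\begin{equation}\label{eq:cross}
x^y(\partial X)\ge y[X\cap T]\qquad\text{for every vertex set }X.
\end{equation}

\begin{lemma}\label{lem:lp}
In polynomial time, we can find a path solution $y$, supported on paths of load at most $\Lambda$, such that $y[S]\ge f(S)$ for all $S\subseteq T$ and
\[x^y_e\le1+2\delta\ \text{ for all }e,\qquad w(x^y)\le(1+2\delta)(1+\eps),\qquad\|c(x^y)\|_\infty\le(1+2\delta)(A+1).\]
\end{lemma}
\begin{proof}
Double every edge of $J'$, and remove the non-terminals one by one using Fact~\ref{fact:mader}. The resulting multigraph on $T$ has connectivity at least $2r(u,v)$ between $u$ and $v$. Its non-loop edges correspond to edge-disjoint trails in the doubled graph. Shortcut these trails to paths and give each weight $1/2$. This is a path solution $y^*$ with $y^*[S]\ge f(S)$ and $x^{y^*}\le\mathbf 1_{J'}$. Its paths have load at most $A+1$.

We apply Fact~\ref{fact:mwu} to the constraints
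\[x_e\le1,\qquad\frac{w(x)}{1+\eps}\le1,\qquad\frac{c(x)(i)}{A+1}\le1.\]
A convex combination of their left-hand sides defines edge prices $\pi$ with $\pi(x^{y^*})\le1$. For each pair $u,v\in T$, apply Theorem~\ref{thm:path} with vectors $c/(A+1)$ and accuracy $\delta$. Let $Q_{uv}$ be the path returned, if any. Using minimum cuts for separation, minimize $\pi(x^y)$ over the weightings $y$ of the paths $Q_{uv}$ that satisfy $0\le y\le r$ and $y[S]\ge f(S)$ for all $S$.

Moving the weight of each $u$-$v$ path of $y^*$ to $Q_{uv}$, and truncating at $r$, shows that the minimum is at most $1+\delta$. Each left-hand side above is at most $|T|^2r\Lambda$ at such a solution. So Fact~\ref{fact:mwu} applies with polynomial width, and the average of the solutions found has the required properties.
\end{proof}

Let $M=C_0\,\alpha(A+1)\delta^{-2}\log N$ for a large constant $C_0$. Keep each path $P$ independently with probability $p_P=\min(1,My_P)$. Give it weight $\hat y_P=y_P/p_P$ if it is kept, and $0$ otherwise. Write $\hat x=x^{\hat y}$.

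\begin{lemma}\label{lem:sample}
With high probability, all of the following hold:
\begin{enumerate}
\item $\hat x(\partial X)+\delta|B'\cap\partial X|\ge(1-\delta)f(X)$ for every vertex set $X$;
\item $\hat x_e\le1+3\delta$ for every edge $e$;
\item $w(\hat x)\le1+3\eps$;
\item the union of the kept paths has load at most $4M(A+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\hat y_P$ has mean $y_P$. It is either constant or takes the values $0$ and $1/M$. Splitting the constants into small pieces, we may treat all of them as variables in $[0,1/M]$.

Fix a spanning tree of the connected graph $B'$. For $\varnothing\ne S\subsetneq T$, let $a(S)\ge1$ be the least number of tree edges in $\partial X$ over the sets $X$ with $X\cap T=S$. These edges determine $S$ up to complement. So at most $2|V(G')|^a$ sets have $a(S)=a$. Apply Fact~\ref{fact:chernoff} with $\mu=y[S]$ and $t=\delta(\mu+a(S))$. As $t^2\ge4\delta^2\mu\,a(S)$,
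\[\Pr\bigl[\hat y[S]<(1-\delta)y[S]-\delta a(S)\bigr]\le e^{-2M\delta^2a(S)}\le N^{-2C_0a(S)}.\]
A union bound and \eqref{eq:cross} give item 1.

The other items follow from the upper tail in Fact~\ref{fact:chernoff}. In item 2, the summands are at most $1/M$ and we allow deviation $\delta$. In item 3, the summands are at most $\Lambda/M\le\eps^2/(C_0\log N)$ and we allow deviation $\eps$. In item 4, each coordinate has mean at most $2M(A+1)$ and the summands are at most $\Lambda\le M/(C_0\log N)$. Each of the polynomially many bad events has probability $N^{-\Omega(C_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the union of $B'$ and the kept paths. Its load is at most
\[A'+4M(A+1)=(\eps^{-1}\log N)^{O(1)}/\eta^2.\]
Define
\[\tilde x=\frac{\hat x+\delta\mathbf 1_{B'}}{1+4\delta},\qquad x=\min\Bigl(1,\ \tilde x+\frac{10\delta}\eta\mathbf 1_{B'}\Bigr).\]
Both vectors are supported in $U$. By Lemma~\ref{lem:sample}, $\tilde x\le1$ and $\tilde x(\partial X)\ge(1-5\delta)f(X)$ for all $X$. Also,
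\[w(x)\le w(\hat x)+11\delta A'/\eta\le1+4\eps.\]

We claim that $x(\partial X)\ge\lceil(1-\eta)f(X)\rceil$ for all $X$. This is clear if the right-hand side is at most $(1-5\delta)f(X)$. Otherwise $(\eta-5\delta)f(X)<1$, so $f(X)<2/\eta$ and $\tilde x(\partial X)\ge f(X)-10\delta/\eta$. If some edge of $B'\cap\partial X$ has $x_e<1$, that edge gained the full amount $10\delta/\eta$, and $x(\partial X)\ge f(X)$. If all of them have $x_e=1$, then $x(\partial X)\ge|B'\cap\partial X|\ge f(X)$, since $B'$ is feasible. This proves the claim.

Apply Fact~\ref{fact:jain} to $x$ with the requirements $\lceil(1-\eta)r(u,v)\rceil$. We get a network $H\subseteq U$ of cost at most $2+8\eps$, which we project to $G$. If $\eta<1/r$, these requirements equal $r(u,v)$.

If edges may be bought twice, take $\eta=1/2$ and use $\tilde x/(1-5\delta)$ in place of $x$. This vector covers $f$, has cost $1+O(\eps)$, and has entries at most $2$. Split it between two copies of $U$ and apply Fact~\ref{fact:jain}.
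\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
For a probability vector $\omega$, the cost $w_e=\langle\omega,c_e\rangle$ has $\opt\le1$. Theorem~\ref{thm:main} returns a feasible network $H$ with $\langle\omega,c(H)\rangle\le2+\eps$ and load $O(r^2\Gamma)$. Apply Fact~\ref{fact:mwu} to the vectors $c(H)$, and output the uniform distribution on the networks found.
\end{proof}

\section{Algorithms for Matroid Intersection}\label{sec:matroid}
For a common base $I$ of matroids $\mathcal M_1$ and $\mathcal M_2$, the \emph{exchange graph} has the elements as vertices. For $u\in I$ and $v\notin I$, it has an arc $u\to v$ if $I-u+v$ is a base of $\mathcal M_1$, and an arc $v\to u$ if $I-u+v$ is a base of $\mathcal M_2$. We use two standard facts~\cite[Chapters 39 and 41]{Sch}.
\begin{itemize}
\item For any common base $J$, the set $I\triangle J$ is partitioned into directed cycles of the exchange graph.
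\item $I$ has minimum weight if and only if the exchange graph has no negative cycle, where the weights of the elements of $I$ are negated.
\end{itemize}
Local search in this graph through a path subroutine was used for submodular maximization in~\cite{CRSVZ}.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $n$ be the number of elements, and assume that $1/\eps$ is an integer. Round the costs $w_e$ up to multiples of $\eps/n$, leaving $c$ unchanged. Now $w(J)\le1+\eps$. Take any common base, and add a dummy element parallel in both matroids to each of its elements. Dummies have cost $3$ and vector $0$, and they form the initial base $I$. Let $\delta=\eps/8$, and use the current prices $\pi$ with $\Lambda=\alpha/\delta$.

We improve $I$ as long as the gap $\gamma=w(I)-(1+\eps)$ exceeds $\eps$. For $e\notin I$, let $p_e=w_e+\gamma\pi(e)/4$. Summing over the cycles $C$ that partition $I\triangle J$, we get
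\[\sum_C\bigl((1+\delta)p(C\setminus I)-w(C\cap I)\bigr)\le w(J)-w(I)+\delta w(J)+\frac{(1+\delta)\gamma}4\le-\gamma+\frac\gamma4+\frac\gamma2<0.\]
So one of these cycles satisfies $(1+\delta)p(C\setminus I)<w(C\cap I)$.

Form a graph on the pairs $(e,z)$, where $z\in[0,3n]$ is a multiple of $\eps/n$. An arc $e\to e'$ of the exchange graph gives the following arcs.
\begin{itemize}
\item If $e'\in I$, it gives arcs $(e,z)\to(e',z+w_{e'})$ with price $0$ and vector $0$.
\item If $e'\notin I$, it gives arcs $(e,z)\to(e',z)$ with price $p_{e'}$ and vector $c_{e'}$.
\end{itemize}
The cycle $C$ becomes a good path from some $(e,0)$ to $(e,z)$ with $z=w(C\cap I)$. So, trying all $e$ and $z$, Theorem~\ref{thm:path} finds a path from some $(e,0)$ to $(e,z)$ of price less than $z$ and load at most $\Lambda$.

Let $Z$ be the set of elements outside $I$ on this path. Restrict both matroids to $I\cup Z$, and use weights $w$ on $I$ and $p$ on $Z$. The path projects to a negative closed walk in the restricted exchange graph, so $I$ does not have minimum weight. Compute a minimum-weight common base $I'\subseteq I\cup Z$. Then
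\begin{equation}\label{eq:gain}
\frac\gamma4\,\pi(I'\setminus I)<w(I)-w(I').
\end{equation}
Buy $I'\setminus I$, which has load at most $\Lambda$, and replace $I$ with $I'$.

Each step lowers the cost by at least $\eps/n$, so there are at most $3n^2/\eps$ steps. The final base has cost at most $1+2\eps$. It therefore contains no dummy and consists of bought elements. By \eqref{eq:gain}, a step that reduces the gap from $\gamma$ to $\gamma'>\eps$ has price at most $4(\gamma-\gamma')/\gamma\le4\ln(\gamma/\gamma')$. Apply Lemma~\ref{lem:prices} to all steps but the last, and add $\Lambda$ for the last. The load is at most $\Lambda(\log\ell+1)+8\ln(3n/\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kecss}]
Fix a root. By theorems of Edmonds~\cite[Chapter 53]{Sch}, a directed graph has $k$ arc-disjoint spanning arborescences with this root if and only if at least $k$ arcs enter every nonempty vertex set that misses the root. Moreover, the unions of $k$ such arborescences are the common bases of two matroids. In a directed graph, apply Theorem~\ref{thm:matroid} to the graph and to its reverse, and take the union. In an undirected graph, replace each edge with two opposite arcs as in~\cite{KV}, double the budgets, and apply Theorem~\ref{thm:matroid} once. In both cases, the cost and the load grow by a factor of at most $2$.
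\end{proof}

\section{Hardness results}\label{sec:hard}
A Label Cover instance is a bipartite graph with edge set $\mathcal E$, label set $\mathbb Z_q$, and a map $\psi_e:\mathbb Z_q\to\mathbb Z_q$ for each edge. A labeling satisfies $e=(u,v)$ if $\psi_e$ sends the label of $u$ to the label of $v$. By the PCP theorem and parallel repetition~\cite{Raz}, for every $\gamma>0$ it is quasi-NP-hard to distinguish satisfiable instances of size $n$ from those in which no labeling satisfies more than a $2^{-\log^{1-\gamma}n}$ fraction of the edges.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Create one star for each $j\in\mathbb Z_q$. Star $j$ has a leaf $(j,u,a)$ for every vertex $u$ and label $a$. There is a coordinate for each pair $(j,u)$. The edge to leaf $(j,u,a)$ has value $1$ in that coordinate and $0$ elsewhere. For every $e=(u,v)\in\mathcal E$ and $b\in\mathbb Z_q$, create a demand between the sets
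\[\{(j,u,j+b):j\in\mathbb Z_q\}\qquad\text{and}\qquad\{(j,v,\psi_e(j+b)):j\in\mathbb Z_q\}.\]

Suppose that a labeling satisfies all edges. In every star, buy the leaves that agree with it. The load is $1$, and demand $(e,b)$ is met in the star $j$ for which $j+b$ is the label of $u$.

Conversely, consider a solution of load $\Lambda$. In star $j$, it selects a list $L_j(u)$ of at most $\Lambda$ labels for each vertex $u$. Each demand $(e,b)$ yields a triple $(j,e,a)$ with $a=j+b\in L_j(u)$ and $\psi_e(a)\in L_j(v)$. Distinct demands yield distinct triples. There are $q|\mathcal E|$ demands, so some star $j$ appears in at least $|\mathcal E|$ triples. Label each vertex with a uniformly random element of its list in that star, or arbitrarily if the list is empty. In expectation, at least $|\mathcal E|/\Lambda^2$ edges are satisfied. The construction has polynomial size, so the theorem follows after adjusting $\gamma$.
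\end{proof}

\end{document}
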